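\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\FS}{\mathfrak{F}_{\mathcal{S}}}
\newcommand{\CS}{\mathfrak{C}_{\mathcal{S}}}
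\newcommand{\PS}{\mathfrak{P}_{\mathcal{S}}}
\newcommand{\Thick}{\mathsf{Thick}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ax}[1]{$\mathsf{(#1)}$}

\begin{document}

\title[The correspondence theorems for cut cotorsion pairs]{A short proof of the correspondence theorems for cut cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huerta, Mendoza and P\'erez established bijections between equivalence classes of cut Frobenius pairs, of cut Auslander-Buchweitz contexts, and of certain complete cut cotorsion pairs in an abelian category. We give a short, self-contained proof of both of their correspondence theorems, under the original hypotheses. It rests on one elementary criterion for the objects of finite resolution dimension to form a right thick class. The criterion replaces the technical lemmas of the original proof, and also yields the thickness theorem of Auslander and Buchweitz, which that proof takes as input.
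\end{abstract}

\maketitle


\section*{\textbf{Introduction}}

Two classes of objects in an abelian category may behave like a complete cotorsion pair on only a part of the category. Over any ring, for instance, the Gorenstein projective modules and the modules of finite projective dimension provide approximations for the modules of finite Gorenstein projective dimension. Huerta, Mendoza and P\'erez \cite{HMP} described such situations by means of cotorsion pairs \emph{cut along} a class $\mcS$, and defined cut versions of Frobenius pairs and of weak Auslander-Buchweitz (AB) contexts. Their two correspondence theorems \cite[Theorems 4.5 and 4.10]{HMP}\footnote{We use the preprint numbering of \cite{HMP}. These results are quoted in \cite{HMSS} as Theorems 4.6 and 4.12.} give bijections between the three notions, up to natural equivalence relations. This extends the absolute correspondences of Becerril, Mendoza, P\'erez and Santiago \cite{BMPS}.

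The goal of this article is to prove both theorems in a simpler way. Their difficulty lies in the closure properties of the class $\mcU^\wedge$ of objects with a finite $\mcU$-resolution, which are needed in three situations:
\begin{enumerate}
\item[(i)] $\mcU$ has a $\mcU$-projective relative generator;
\item[(ii)] $\mcU$ is the right half of a left Frobenius pair;
\item[(iii)] $\mcU$ is the left half of a left Frobenius pair.
\end{enumerate}
In \cite[Lemmas 3.3--3.5]{HMP}, case (i) is treated by rebuilding a resolution term by term. A second induction deals with extensions, and a third one, for which the reader is referred to \cite{BGP}, deals with direct summands. Cases (ii) and (iii) are taken from \cite{BMPS}, where they depend on the theory of Auslander and Buchweitz \cite{AB}. Huerta, Mendoza, S\'aenz and Santiago \cite{HMSS} later carried the theorems over to extriangulated categories. They give alternative arguments for some steps, but start from the same rebuilding lemma.

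We show that one short induction settles all three cases (Lemma \ref{lem:criterion}). Its only substantial hypothesis is that extending an object by a member of a chosen relative generator does not raise its resolution dimension. In (i) and (ii) this holds because such extensions split, and in (iii) because they split after one pushout. The rest of the proof becomes shorter as well. The three equivalence relations are all given by one invariant, and each of the four maps preserves it. Moreover, the descent along a resolution in \cite[Lemma 4.1]{HMP} and the pushout construction in \cite[Lemma 4.7]{HMP} are each replaced by one split exact sequence. We use only the basic properties of abelian categories and the long exact sequences of $\Ext$. In particular, no result of \cite{AB}, \cite{BMPS} or \cite{HMP} is assumed.

The closest antecedent for the method is the work of Adachi and Tsukamoto \cite{AT}. They compute with inclusions between classes of cones and extensions, and obtain closure properties one resolution length at a time, for classes with an injective cogenerator and for presilting classes. This covers (ii) and (iii), and we borrow their way of computing. The approximation sequences in Proposition \ref{prop:AB} are built by the original induction of \cite[Theorem 1.1]{AB}. Thus the closure properties themselves are known. Our contribution is the common criterion, in which the freedom to choose the generator brings in case (i), and the resulting proof of the correspondences.

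\subsection*{Organization}

Section \ref{sec:preliminaries} collects the definitions. In Section \ref{sec:closure} we prove the criterion, and apply it to projective generators (Corollary \ref{coro:projective}) and to injective cogenerators (Proposition \ref{prop:AB}). The correspondences are Theorems \ref{theo:first} and \ref{theo:second} in Section \ref{sec:correspondences}. Proposition \ref{prop:AB} is needed only for the second of them.

\subsection*{Conventions}

We work in an arbitrary abelian category $\mcC$, and $\Ext^i_{\mcC}$ is taken in the sense of Yoneda. A \emph{class} is a class of objects of $\mcC$. A class closed under direct summands is understood to be nonempty, so it contains $0$ and is closed under isomorphisms. The dual results follow by passing to $\mcC^{\rm op}$.


\section{\textbf{Preliminaries}}\label{sec:preliminaries}

\subsection*{Extensions, quotients and thick classes}

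For two classes $\mcU$ and $\mcV$, we set
\begin{align*}
\mcV * \mcU & := \{ M : \text{there is an exact } 0 \to V \to M \to U \to 0 \text{ with } V \in \mcV,\ U \in \mcU \}, \\
\mcU / \mcV & := \{ M : \text{there is an exact } 0 \to V \to U \to M \to 0 \text{ with } V \in \mcV,\ U \in \mcU \}.
\end{align*}
The second class is written $\mathrm{Cone}(\mcV,\mcU)$ in \cite{AT}. A class $\mcU$ is closed under \emph{extensions} if $\mcU * \mcU \subseteq \mcU$, under \emph{mono-cokernels} if $\mcU / \mcU \subseteq \mcU$, and under \emph{epi-kernels} if it contains the kernels of all epimorphisms between its objects. A class closed under extensions and direct summands is \emph{left thick} if it is closed under epi-kernels, \emph{right thick} if it is closed under mono-cokernels, and \emph{thick} if both hold. The smallest thick class containing $\mcU$ is $\Thick(\mcU)$.

\subsection*{Finite resolutions}

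Let $\mcU$ be closed under direct summands. For $n \geq 0$, the class $\mcU^\wedge_n$ consists of the objects $M$ admitting an exact sequence $0 \to U_n \to \cdots \to U_0 \to M \to 0$ with all $U_k \in \mcU$. These classes increase with $n$, and their union is $\mcU^\wedge$. Setting $\mcU^\wedge_{-1} := \{ 0 \}$, we have
\[
\mcU^\wedge_0 = \mcU \qquad \text{and} \qquad \mcU^\wedge_n = \mcU / \mcU^\wedge_{n-1} \quad \text{for } n \geq 0.
\]
If $\mcU$ is also closed under extensions and $n \geq 0$, then adding a summand to $U_0$ shows that
\begin{equation}\label{eqn:sum}
M \in \mcU^\wedge_n \text{ and } U \in \mcU \quad \Longrightarrow \quad M \oplus U \in \mcU^\wedge_n.
\end{equation}

\subsection*{Orthogonal classes}

We put $\mcX^{\perp_i} := \{ N : \Ext^i_{\mcC}(X,N) = 0 \text{ for all } X \in \mcX \}$ and $\mcX^\perp := \bigcap_{i \geq 1} \mcX^{\perp_i}$, and define ${}^{\perp_i}\mcX$ and ${}^\perp\mcX$ dually. By the long exact sequences of $\Ext$, the class ${}^\perp\mcX$ is left thick and $\mcX^\perp$ is right thick. Hence
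\begin{equation}\label{eqn:perp}
\mcU \subseteq \mcX^\perp \quad \Longrightarrow \quad \mcU^\wedge \subseteq \mcX^\perp.
\end{equation}
A class $\pi$ is \emph{$\mcX$-injective} if $\pi \subseteq \mcX^\perp$, and \emph{$\mcX$-projective} if $\mcX \subseteq \pi^\perp$.

\subsection*{Relative generators and Frobenius pairs}

A class $\pi \subseteq \mcX$ is a \emph{relative generator} in $\mcX$ if $\mcX \subseteq \pi / \mcX$. It is a \emph{relative cogenerator} in $\mcX$ if each $X \in \mcX$ admits an exact sequence $0 \to X \to P \to X' \to 0$ with $P \in \pi$ and $X' \in \mcX$. A class containing $0$ is both a relative generator and a relative cogenerator in itself. Following \cite{BMPS}, we call $(\mcX,\pi)$ a \emph{left Frobenius pair} if $\mcX$ is left thick, and $\pi$ is an $\mcX$-injective relative cogenerator in $\mcX$ closed under direct summands.

\subsection*{The cut notions}

Fix a class $\mcS$. The next three definitions are those of \cite{HMP}.

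\begin{definition}
The class $\FS$ of \textbf{left Frobenius pairs cut along $\mcS$} consists of the pairs $(\mcX,\omega)$ such that:
\begin{enumerate}
\item[\ax{F1}] $\mcX$ is left thick;
\item[\ax{F2}] $(\mcX \cap \mcS, \omega \cap \mcS)$ is a left Frobenius pair;
\item[\ax{F3}] $\omega$ has $\omega \cap \mcS$ as an $\omega$-projective relative generator;
\item[\ax{F4}] $\omega$ is closed under direct summands and extensions.
\end{enumerate}
\end{definition}

\begin{definition}
The class $\CS$ of \textbf{left weak AB contexts cut along $\mcS$} consists of the pairs $(\mcA,\mcB)$ such that:
\begin{enumerate}
\item[\ax{C1}] $(\mcA, \mcA \cap \mcB) \in \FS$;
\item[\ax{C2}] $\mcB \cap \mcS$ is right thick;
\item[\ax{C3}] $\mcB \cap \mcS \subseteq (\mcA \cap \mcS)^\wedge$.
\end{enumerate}
\end{definition}

\begin{definition}
A pair $(\mcF,\mcG)$ is a \textbf{complete cotorsion pair cut along} a class $\mcT$ if:
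\begin{enumerate}
\item[\ax{P1}] $\mcF$ and $\mcG$ are closed under direct summands;
\item[\ax{P2}] $\mcF \cap \mcT = {}^{\perp_1}\mcG \cap \mcT$ and $\mcG \cap \mcT = \mcF^{\perp_1} \cap \mcT$;
\item[\ax{P3}] each $M \in \mcT$ admits exact sequences $0 \to G \to F \to M \to 0$ and $0 \to M \to G' \to F' \to 0$ with $F, F' \in \mcF$ and $G, G' \in \mcG$.
\end{enumerate}
The class $\PS$ consists of the complete cotorsion pairs $(\mcF,\mcG)$ cut along $\mcT = \Thick(\mcF)$ which also satisfy:
\begin{enumerate}
\item[\ax{P4}] $\mcG \subseteq \mcF^\perp$, which is written $\mathrm{id}_{\mcF}(\mcG) = 0$ in \cite{HMP};
\item[\ax{P5}] $\mcF \cap \mcG \cap \mcS$ is a relative generator and a relative cogenerator in $\mcF \cap \mcG$.
\end{enumerate}
\end{definition}


\section{\textbf{Closure properties of objects with finite resolution dimension}}\label{sec:closure}

\subsection*{A closure criterion}

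We begin with three standard facts about short exact sequences.

\begin{lemma}\label{lem:rules}
The following hold for all classes $\mcU$, $\mcV$ and $\mcW$:
\begin{enumerate}
\item $(\mcU / \mcV) / \mcW \subseteq \mcU / (\mcV * \mcW)$.
\item $\mcW * (\mcU / \mcV) \subseteq (\mcW * \mcU) / \mcV$.
\item If $0 \to V \to U \to M_1 \oplus M_2 \to 0$ is exact and $K_i$ is the kernel of the induced epimorphism $U \to M_i$, then there is an exact sequence
\[
0 \to V \to K_1 \oplus K_2 \to U \to 0.
\]
\end{enumerate}
\end{lemma}

\begin{proof} \
\begin{enumerate}
\item If two epimorphisms $U \to N$ and $N \to M$ have kernels $V$ and $W$, then the kernel $K$ of their composite lies in an exact sequence $0 \to V \to K \to W \to 0$.

\item Given exact sequences $0 \to W \to M \to N \to 0$ and $0 \to V \to U \to N \to 0$, the pullback $E$ of $M \to N \leftarrow U$ lies in exact sequences $0 \to W \to E \to U \to 0$ and $0 \to V \to E \to M \to 0$.

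\item The subobjects $K_1$ and $K_2$ of $U$ are the inverse images of $M_2$ and $M_1$. Hence $K_1 + K_2 = U$ and $K_1 \cap K_2 = V$, so the sum map $K_1 \oplus K_2 \to U$ is an epimorphism with kernel $V$. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}[closure criterion]\label{lem:criterion}
Let $\mcU$ be closed under extensions and direct summands, and let $\pi$ be a relative generator in $\mcU$ such that
\begin{equation}\label{eqn:criterion}
\mcU^\wedge_n * \pi \subseteq \mcU^\wedge_n \quad \text{for every } n \geq 0.
\end{equation}
Then $\mcU^\wedge$ is right thick, and $\mcU^\wedge_n = \pi / \mcU^\wedge_{n-1}$ for every $n \geq 1$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $\mcU^\wedge_n$ is closed under extensions and direct summands. The case $n = 0$ is a hypothesis. Let $n \geq 1$, and suppose that $\mcV := \mcU^\wedge_{n-1}$ has both properties. Note that $\pi \subseteq \mcU \subseteq \mcV$ and $\mcU \subseteq \pi / \mcV$. Since $\mcV * \mcV \subseteq \mcV$, Lemma \ref{lem:rules} (1) gives
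\begin{gather}
\mcU^\wedge_n = \mcU / \mcV \subseteq (\pi / \mcV) / \mcV \subseteq \pi / \mcV \subseteq \mcU^\wedge_n, \label{eqn:generator} \\
\mcU^\wedge_n / \mcV = (\mcU / \mcV) / \mcV \subseteq \mcU / \mcV = \mcU^\wedge_n. \label{eqn:cokernels}
\end{gather}
\begin{itemize}
\item \underline{Extensions}: By \eqref{eqn:generator}, Lemma \ref{lem:rules} (2), \eqref{eqn:criterion} and \eqref{eqn:cokernels}, in this order,
\[
\mcU^\wedge_n * \mcU^\wedge_n = \mcU^\wedge_n * (\pi / \mcV) \subseteq (\mcU^\wedge_n * \pi) / \mcV \subseteq \mcU^\wedge_n / \mcV \subseteq \mcU^\wedge_n.
\]

\item \underline{Direct summands}: Let $M_1 \oplus M_2 \in \mcU^\wedge_n = \mcU / \mcV$. With the notation of Lemma \ref{lem:rules} (3), we have $K_1 \oplus K_2 \in \mcV * \mcU \subseteq \mcV$. Thus $K_i \in \mcV$, and $M_i \simeq U / K_i \in \mcU^\wedge_n$.
\end{itemize}
This completes the induction. The increasing union $\mcU^\wedge$ inherits both properties, and is closed under mono-cokernels by \eqref{eqn:cokernels}. The last assertion is \eqref{eqn:generator}.
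\end{proof}

\subsection*{Projective generators}

The first application takes the place of \cite[Lemmas 3.3, 3.4 and 3.5 (1)--(3)]{HMP}.

\begin{corollary}\label{coro:projective}
Let $\omega$ be closed under extensions and direct summands, and let $\pi$ be an $\omega$-projective relative generator in $\omega$. Then $\omega^\wedge$ is right thick, $\omega^\wedge \subseteq \pi^\perp$, and $\omega^\wedge_n = \pi / \omega^\wedge_{n-1}$ for every $n \geq 1$.
\end{corollary}

\begin{proof}
By \eqref{eqn:perp} we have $\omega^\wedge \subseteq \pi^\perp$. So every object of $\omega^\wedge_n * \pi$ has the form $M \oplus P$ with $M \in \omega^\wedge_n$ and $P \in \pi$, and belongs to $\omega^\wedge_n$ by \eqref{eqn:sum}. Now apply Lemma \ref{lem:criterion}.
\end{proof}

\subsection*{Injective cogenerators}

The second application is a result of Auslander and Buchweitz \cite[Theorem 1.1, Propositions 3.4 and 3.5]{AB}. The proof of part (1) is theirs.

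\begin{proposition}\label{prop:AB}
The following hold for every left Frobenius pair $(\mcX,\pi)$:
\begin{enumerate}
\item For $n \geq 0$, each $M \in \mcX^\wedge_n$ admits exact sequences
\begin{align}
& 0 \to Y \to X \to M \to 0 & & \text{with } X \in \mcX \text{ and } Y \in \pi^\wedge_{n-1}, \label{eqn:cover} \\
& 0 \to M \to Y' \to X' \to 0 & & \text{with } X' \in \mcX \text{ and } Y' \in \pi^\wedge_n. \label{eqn:hull}
\end{align}
\item $\mcX^\wedge = \Thick(\mcX)$.
\end{enumerate}
\end{proposition}

\begin{proof} \
\begin{enumerate}
\item A sequence \eqref{eqn:cover} always yields a sequence \eqref{eqn:hull}: embed $X$ in some $P \in \pi$ with $P/X \in \mcX$, and take $0 \to X/Y \to P/Y \to P/X \to 0$. We construct \eqref{eqn:cover} by induction on $n$, taking $Y = 0$ if $n = 0$. For $n \geq 1$, write $M \simeq X_0 / L$ with $X_0 \in \mcX$ and $L \in \mcX^\wedge_{n-1}$. By \eqref{eqn:hull} for $L$, we can embed $L$ in some $Y \in \pi^\wedge_{n-1}$ with $Y/L \in \mcX$. The pushout $X$ of $X_0 \leftarrow L \to Y$ contains $X_0$ and $Y$, with $X / X_0 \simeq Y/L$ and $X / Y \simeq M$. Hence $X \in \mcX$, and we get \eqref{eqn:cover}.

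\item First we note that, for $n \geq 0$,
\begin{equation}\label{eqn:kernel}
A \subseteq B, \quad B \in \mcX^\wedge_n, \quad B / A \in \mcX \quad \Longrightarrow \quad A \in \mcX^\wedge_n.
\end{equation}
Indeed, write $B \simeq X_0 / L$ with $X_0 \in \mcX$ and $L \in \mcX^\wedge_{n-1}$. Then $A \simeq X_1 / L$, where $X_1$ is the kernel of the epimorphism $X_0 \to B/A$, and so $X_1 \in \mcX$.

Next we check that $\mcX^\wedge_n * \mcX \subseteq \mcX^\wedge_n$. Let $M \subseteq E$ with $M \in \mcX^\wedge_n$ and $E/M \in \mcX$, and take \eqref{eqn:hull} for $M$. The pushout $Q$ of $E \leftarrow M \to Y'$ lies in exact sequences
\[
0 \to Y' \to Q \to E/M \to 0 \quad \text{and} \quad 0 \to E \to Q \to X' \to 0.
\]
The first one splits, as $\pi^\wedge \subseteq \mcX^\perp$ by \eqref{eqn:perp}. Since $Y' \in \pi^\wedge_n \subseteq \mcX^\wedge_n$, we get $Q \in \mcX^\wedge_n$ by \eqref{eqn:sum}, and then $E \in \mcX^\wedge_n$ by \eqref{eqn:kernel}. So Lemma \ref{lem:criterion} applies, with $\mcX$ as its own relative generator, and $\mcX^\wedge$ is right thick.

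Finally, let $0 \to A \to B \to C \to 0$ be exact with $B, C \in \mcX^\wedge$. Write $C \simeq X / L$ with $X \in \mcX$ and $L \in \mcX^\wedge$. The pullback $E$ of $B \to C \leftarrow X$ lies in exact sequences $0 \to L \to E \to B \to 0$ and $0 \to A \to E \to X \to 0$. The first gives $E \in \mcX^\wedge$, and then the second gives $A \in \mcX^\wedge$ by \eqref{eqn:kernel}. Thus $\mcX^\wedge$ is thick. It is contained in every thick class containing $\mcX$, since such a class is closed under mono-cokernels. \qedhere
\end{enumerate}
\end{proof}


\section{\textbf{Correspondences between the three cut notions}}\label{sec:correspondences}

The equivalence relations on $\FS$, $\CS$ and $\PS$ can be introduced all at once.

\begin{definition}
The \textbf{trace} on $\mcS$ of a pair of classes $(\mcU,\mcV)$ is the pair
\[
(\mcU \cap \mcS,\ \mcU \cap \mcV \cap \mcS).
\]
We write $(\mcU,\mcV) \sim (\mcU',\mcV')$ if the two pairs have the same trace. Equivalence classes in $\FS$, $\CS$ and $\PS$ are denoted by square brackets.
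\end{definition}

On $\CS$ and $\PS$, this is the relation of \cite[Definitions 4.3 and 4.8]{HMP}. The same is true on $\FS$, because by \ax{F2} the trace of $(\mcX,\omega) \in \FS$ is $(\mcX \cap \mcS, \omega \cap \mcS)$.

\begin{remark}\label{rem:trace}
Suppose that we have maps in both directions between two of the classes $\FS$, $\CS$ and $\PS$, and that both maps preserve traces. Then they respect $\sim$, and each composite sends every pair to an equivalent one. So they induce mutually inverse bijections between the quotients.
\end{remark}

\subsection*{Frobenius pairs vs. AB contexts along a cut}

\begin{lemma}\label{lem:FtoC}
Let $\mcS$ be closed under epi-kernels and mono-cokernels. If $(\mcX,\omega) \in \FS$, then $(\mcX,\omega^\wedge)$ belongs to $\CS$ and has the same trace as $(\mcX,\omega)$.
\end{lemma}

\begin{proof}
Put $\pi := \omega \cap \mcS$. By \ax{F3} and \ax{F4}, Corollary \ref{coro:projective} applies to $\omega$ and $\pi$. If the middle term of a short exact sequence is in $\mcS$, then one end term is in $\mcS$ exactly when the other one is. Hence, for $n \geq 1$,
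\[
\omega^\wedge_n \cap \mcS = (\pi / \omega^\wedge_{n-1}) \cap \mcS = \pi / (\omega^\wedge_{n-1} \cap \mcS).
\]
This is the recursion defining $\pi^\wedge_n$, and $\omega^\wedge_0 \cap \mcS = \pi$. Therefore
\begin{equation}\label{eqn:cut}
\omega^\wedge \cap \mcS = \pi^\wedge.
\end{equation}
In particular, each $M \in \mcX \cap \omega^\wedge \cap \mcS$ admits an exact sequence $0 \to K \to P \to M \to 0$ with $P \in \pi$ and $K \in \pi^\wedge$. It splits, since $\pi^\wedge \subseteq (\mcX \cap \mcS)^\perp$ by \ax{F2} and \eqref{eqn:perp}. As $\pi$ is contained in $\mcX$ and closed under direct summands by \ax{F2}, we obtain
\begin{equation}\label{eqn:trace}
\mcX \cap \omega^\wedge \cap \mcS = \pi.
\end{equation}
So the two traces agree. We now check the axioms for $(\mcX,\omega^\wedge)$.
\begin{itemize}
\item \ax{C1}: The pair $(\mcX, \mcX \cap \omega^\wedge)$ inherits \ax{F1} and, by \eqref{eqn:trace}, also \ax{F2}. It satisfies \ax{F4} because $\mcX$ is left thick and $\omega^\wedge$ is right thick. For \ax{F3}, we already know that $\omega^\wedge \subseteq \pi^\perp$. Moreover, each $M \in \mcX \cap \omega^\wedge$ has the form $P / K$ with $P \in \pi \subseteq \mcX$ and $K \in \omega^\wedge$, and here $K \in \mcX$ by \ax{F1}.

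\item \ax{C2}: The class $\pi = \omega \cap (\mcX \cap \mcS)$ is closed under extensions and direct summands, since $\omega$ and $\mcX \cap \mcS$ are. It is a $\pi$-projective relative generator in itself, because $\pi \subseteq \omega \subseteq \pi^\perp$. By Corollary \ref{coro:projective}, $\pi^\wedge = \omega^\wedge \cap \mcS$ is right thick.

\item \ax{C3}: This follows from \eqref{eqn:cut} and $\pi \subseteq \mcX \cap \mcS$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}[first correspondence theorem of \cite{HMP}]\label{theo:first}
If $\mcS$ is closed under epi-kernels and mono-cokernels, then the following maps are well defined and mutually inverse:
\begin{align*}
\Phi_{\mcS} & \colon \FS / {\sim} \to \CS / {\sim}, & [\mcX,\omega] & \mapsto [\mcX,\omega^\wedge], \\
\Psi_{\mcS} & \colon \CS / {\sim} \to \FS / {\sim}, & [\mcA,\mcB] & \mapsto [\mcA,\mcA \cap \mcB].
\end{align*}
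\end{theorem}

\begin{proof}
If $(\mcA,\mcB) \in \CS$, then $(\mcA,\mcA \cap \mcB)$ has the same trace, and belongs to $\FS$ by \ax{C1}. Lemma \ref{lem:FtoC} provides the other direction, and Remark \ref{rem:trace} concludes the proof.
\end{proof}

\subsection*{AB contexts vs. complete cotorsion pairs along a cut}

\begin{theorem}[second correspondence theorem of \cite{HMP}]\label{theo:second}
If $\mcS$ is thick, then the following maps are well defined and mutually inverse:
\begin{align*}
\Lambda_{\mcS} & \colon \PS / {\sim} \to \CS / {\sim}, & [\mcF,\mcG] & \mapsto [\mcF,(\mcF \cap \mcG)^\wedge], \\
\Upsilon_{\mcS} & \colon \CS / {\sim} \to \PS / {\sim}, & [\mcA,\mcB] & \mapsto [\mcA \cap \mcS,\mcB \cap \mcS].
\end{align*}
\end{theorem}

\begin{proof}
By Remark \ref{rem:trace}, it is enough to see that both assignments, applied to pairs, take values in the stated classes and preserve traces.
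\begin{itemize}
\item \underline{From $\PS$ to $\CS$}: Let $(\mcF,\mcG) \in \PS$ and $\omega := \mcF \cap \mcG$. We show that $(\mcF,\omega) \in \FS$. By \ax{P2} and \ax{P4},
\[
\mcF = {}^\perp\mcG \cap \Thick(\mcF) \qquad \text{and} \qquad \omega = \mcF \cap \mcF^{\perp_1}.
\]
These equalities give \ax{F1} and \ax{F4}, while \ax{F3} follows from \ax{P4} and \ax{P5}.

By \ax{P5}, each $W \in \omega$ admits an exact sequence $0 \to W' \to P \to W \to 0$ with $P \in \omega \cap \mcS$ and $W' \in \omega$. It splits by \ax{P4}, so $W \in \mcS$. Thus $\omega \subseteq \mcS$.

For \ax{F2}, note that $\mcF \cap \mcS$ is left thick, and that its subclass $\omega = \omega \cap \mcS$ is $\mcF$-injective and closed under direct summands. Given $F \in \mcF \cap \mcS$, take an exact sequence $0 \to F \to G' \to F' \to 0$ as in \ax{P3}. Since $\mcF$ is closed under extensions, $G' \in \omega \subseteq \mcS$, and hence $F' \in \mcF \cap \mcS$. So $\omega$ is a relative cogenerator in $\mcF \cap \mcS$.

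Therefore $(\mcF,\omega) \in \FS$. By Lemma \ref{lem:FtoC}, $(\mcF,\omega^\wedge)$ belongs to $\CS$ and has the trace of $(\mcF,\omega)$, which is that of $(\mcF,\mcG)$.

\item \underline{From $\CS$ to $\PS$}: Let $(\mcA,\mcB) \in \CS$, and put $\mcX := \mcA \cap \mcS$, $\mcY := \mcB \cap \mcS$ and $\pi := \mcX \cap \mcY$. Both $(\mcA,\mcB)$ and $(\mcX,\mcY)$ have trace $(\mcX,\pi)$, which is a left Frobenius pair by \ax{C1}.

As in the classical setting of \cite{AB}, we have $\mcY = \pi^\wedge$. Indeed, $\pi^\wedge \subseteq \mcY$ by \ax{C2}. Conversely, by \ax{C3} each $M \in \mcY$ admits a sequence \eqref{eqn:cover}. Both of its end terms are in $\mcY$, so its middle term is in $\mcX \cap \mcY = \pi$, and $M \in \pi^\wedge$.

We can now check the axioms for $(\mcX,\mcY)$, with $\mcT = \Thick(\mcX)$. Condition \ax{P1} holds because $\mcX$ is left thick and $\mcY$ is right thick. Proposition \ref{prop:AB} gives \ax{P3}, and \eqref{eqn:perp} gives \ax{P4}. Condition \ax{P5} holds because $0 \in \pi \subseteq \mcS$. In \ax{P2}, the inclusions from left to right follow from \ax{P4}. Conversely, if $M \in \mcT$ lies in ${}^{\perp_1}\mcY$, then \eqref{eqn:cover} splits and $M \in \mcX$. If it lies in $\mcX^{\perp_1}$, then \eqref{eqn:hull} splits and $M \in \mcY$. Hence $(\mcX,\mcY) \in \PS$. \qedhere
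\end{itemize}
\end{proof}

\begin{remark}
The trace identifies the quotients in Theorems \ref{theo:first} and \ref{theo:second} with the class of left Frobenius pairs $(\mcX,\pi)$ such that $\mcX \subseteq \mcS$. Indeed, the trace of a member of $\FS$ is such a pair by \ax{F2}. Conversely, such a pair is its own trace and satisfies \ax{F1}--\ax{F3}. It satisfies \ax{F4} because $\pi = \mcX \cap \mcX^\perp$: for $M \in \mcX \cap \mcX^\perp$, a sequence $0 \to M \to P \to X' \to 0$ with $P \in \pi$ and $X' \in \mcX$ exists and splits.
\end{remark}


\begin{thebibliography}{9}

\bibitem{AT}
T. Adachi and M. Tsukamoto.
\newblock Hereditary cotorsion pairs and silting subcategories in extriangulated categories.
\newblock \emph{J. Algebra}, 594:109--137, 2022. arXiv:2108.07773.

\bibitem{AB}
M. Auslander and R.-O. Buchweitz.
\newblock The homological theory of maximal Cohen-Macaulay approximations.
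\newblock \emph{M\'em. Soc. Math. France (N.S.)}, 38:5--37, 1989.

\bibitem{BMPS}
V. Becerril, O. Mendoza, M. A. P\'erez, and V. Santiago.
\newblock Frobenius pairs in abelian categories: correspondences with cotorsion pairs, exact model categories, and Auslander-Buchweitz contexts.
\newblock \emph{J. Homotopy Relat. Struct.}, 14:1--50, 2019. arXiv:1602.07328.

\bibitem{BGP}
D. Bravo, J. Gillespie, and M. A. P\'erez.
\newblock Locally type $\mathrm{FP}_n$ and $n$-coherent categories.
\newblock \emph{Appl. Categ. Structures}, 31, 2023.

\bibitem{HMP}
M. Huerta, O. Mendoza, and M. A. P\'erez.
\newblock Cut cotorsion pairs.
\newblock \emph{Glasgow Math. J.}, 64, 2022. arXiv:2006.11189.

\bibitem{HMSS}
M. Huerta, O. Mendoza, C. S\'aenz, and V. Santiago.
\newblock Cut notions in extriangulated categories related to Auslander-Buchweitz theory and cotorsion theory.
\newblock arXiv:2209.08658, 2022.

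\end{thebibliography}

\end{document}
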